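\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CM}{\mathbf{H}}
\newcommand{\shExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
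\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\title{Some noetherian t-structures that are not generically flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded t-structure with noetherian heart on the derived category of a smooth projective Calabi--Yau threefold for which generic flatness fails. This gives a negative answer to a problem posed by Abramovich and Polishchuk in 2006. The heart is obtained from coherent sheaves by tilting twice along an infinite sequence of flopping curves. It is noetherian because the curves satisfy a form of critical density, and the proof follows the method used by Rogalski and Sierra for graded algebras of GK-dimension 4.

In the other direction, we show that membership in the heart and semistability are open conditions for every numerical Bridgeland stability condition with the support property. Thus the answer to the problem is positive for the hearts that come from such stability conditions.
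\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{INTRO}

Let $X$ be a smooth projective variety over $\CC$, and let $D(X)$ be its bounded derived category of coherent sheaves. By a \emph{heart} we always mean the heart of a bounded t-structure. If $S$ is a smooth quasi-projective variety, an object $E \in D(X \times S)$ is a family of complexes $E_s \in D(X)$, obtained by derived restriction to the closed points $s \in S$. Abramovich and Polishchuk \cite{AP} attached to each noetherian heart $\sA \subseteq D(X)$ a noetherian heart $\sA_S \subseteq D(X \times S)$. The heart $\sA$ satisfies \emph{generic flatness} if for every $S$ and every $E \in \sA_S$ there is a dense open set $U \subseteq S$ with $E_s \in \sA$ for all $s \in U$.

When $\sA = \coh X$ we have $\sA_S = \coh(X \times S)$, and this is Grothendieck's generic flatness theorem. For other hearts, generic flatness is the usual route to showing that the objects of $\sA$ form an open substack of Lieblich's algebraic stack of complexes \cite{Lieblich}. It is therefore a basic input in the construction of moduli spaces of complexes; see \cite{Toda}, \cite{PT} and \cite[Section~7]{AHLH}. Abramovich and Polishchuk proved that the points $s$ with $E_s \in \sA$ are always dense in $S$, and they asked whether more is true.

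\begin{problem}[{\cite[Problem~3.5.1]{AP}}]\label{prob-AP}
Does every noetherian heart in $D(X)$ satisfy generic flatness?
\end{problem}

Toda \cite{Toda} verified generic flatness for the tilted hearts used to construct stability conditions on K3 and abelian surfaces. Piyaratne and Toda \cite{PT} did the same for the double tilts used on threefolds. In the general theory of stability conditions in families \cite{BLMNPS}, openness of stability is imposed as an axiom. As far as we know, Problem~\ref{prob-AP} itself has remained open. We show that the answer is no.

\begin{theorem}\label{ithm-main}
For every $d \geq 3$ there are a smooth projective variety $X$ of dimension $d$ and a noetherian heart $\sA \subseteq D(X)$ with the following properties. The structure sheaf of the diagonal lies in $\sA_X$, but the set of points $x \in X$ with $\sO_x \notin \sA$ is Zariski dense. In particular, $\sA$ does not satisfy generic flatness.

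When $d = 3$ we may take $X$ to be Calabi--Yau, and generic flatness then fails already over a base of dimension $2$.
\end{theorem}

For this heart the condition $\sO_x \in \sA$ is neither open nor constructible, so the objects of $\sA$ do not form an open substack of the stack of complexes. Our second result shows that this cannot happen for the heart of a Bridgeland stability condition. (Definitions are recalled in Section~\ref{STAB}.)

\begin{theorem}\label{ithm-stab}
Let $\sigma = (Z, \sP)$ be a numerical stability condition on $D(X)$ with the support property. Let $S$ be a scheme of finite type over $\CC$, let $E$ be a perfect complex on $X \times S$, and let $\phi \in \RR$. Then the sets of closed points
\[ \{ s \in S \mid E_s \in \sP((0,1]) \} \quad \text{and} \quad \{ s \in S \mid E_s \in \sP(\phi) \} \]
are open. In particular, the semistable objects of phase $\phi$ form an open substack of the stack of complexes, and if the heart $\sP((0,1])$ is noetherian then it satisfies generic flatness.
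\end{theorem}

The proof of Theorem~\ref{ithm-stab} is short and independent of the rest of the paper. It combines the open heart theorem of \cite{AP} with duality. We have not seen the general statement in print, but the argument is formal and may be known to experts.

The idea behind Theorem~\ref{ithm-main} comes from noncommutative algebra. Artin, Small and Zhang \cite{ASZ} proved generic flatness for strongly noetherian graded algebras, and they introduced \emph{critically dense} sets: infinite sets all of whose infinite subsets are Zariski dense. Rogalski \cite{R-generic} and Keeler, Rogalski and Stafford \cite{KRS} used critically dense orbits to build noetherian graded algebras for which generic flatness fails.

The work closest to ours in method is that of Rogalski and Sierra \cite{RS}. They start with a non-noetherian algebra defined by a birational self-map of $\PP^1 \times \PP^1$. They perturb the map by algebraically independent parameters, so that its fundamental points have critically dense orbits. They then reduce the noetherian property of the perturbed algebra to a finiteness statement for certain \emph{cohomology modules}, which are direct sums of first cohomology groups. The resulting algebra is again not generically flat.

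These algebras do not answer Problem~\ref{prob-AP}, since their categories are not given as hearts in the derived category of a variety. The obvious imitation inside $D(X)$ also fails. If $X$ is a curve and $\Sigma \subseteq X$ is an infinite set of points, one can tilt $\coh X$ so that the sheaves supported on $\Sigma$ leave the heart. But for $x \in \Sigma$ the maps $\sO_X \to \sO_X(x) \to \sO_X(2x) \to \cdots$ then become epimorphisms, and the new heart is not noetherian.

We therefore replace points by curves with normal bundle $\sO(-1)^{\oplus 2}$ in a threefold. Along such a curve there is a modification, the flop, that does not change the derived category \cite{BO}, \cite{Bridgeland-flops}. Call a sequence of disjoint curves \emph{critically transverse} if every closed subset of dimension at most $1$ meets only finitely many of them. Theorem~\ref{ithm-main} is a consequence of the following more precise statement.

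\begin{theorem}\label{ithm-curves}
Let $X$ be a smooth projective threefold, and let $C_1, C_2, \ldots$ be a critically transverse sequence of smooth rational curves in $X$ with normal bundle $\sO_{\PP^1}(-1)^{\oplus 2}$. Then there is a noetherian heart $\sA \subseteq D(X)$ that contains $\sO_x$ if and only if $x \notin \bigcup_n C_n$. Such a sequence exists on a fibre product of two very general rational elliptic surfaces.
\end{theorem}

We close the introduction with an outline of the proof. The curves are sections of a fibration in abelian surfaces, and, as in \cite{RS}, algebraic independence of the parameters is what puts them in general position. (Countable dense families of curves of a similar kind are used for a different purpose in \cite{LO}.) We first tilt $\coh X$ to a heart $\sB$, modelled on Bridgeland's perverse coherent sheaves \cite{Bridgeland-flops}, \cite{VdB}, along all the curves at once. For this to be possible, the twist used along $C_n$ must become more and more negative as $n$ grows.

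The heart $\sB$ is noetherian. It contains every $\sO_x$, but for $x \in C_n$ this object has a simple subobject $G_n$, which is a line bundle on $C_n$. A second tilt, at the objects $G_n$, removes these points from the heart. The result is noetherian provided that $\bigoplus_n \Ext^1(G_n, B)$ is finite-dimensional for each $B \in \sB$. These spaces play the role of the cohomology modules of \cite{RS}, and critical transversality is exactly what controls them.

\section{Review of constant families and tilting}\label{REVIEW}

All varieties are over $\CC$, and points are closed points. If $\sH$ is a heart, we write $H^i_{\sH}$ for its cohomology functors and $D^{\leq 0}_{\sH}$ for the objects with $H^i_{\sH} = 0$ for all $i > 0$. We omit the subscript when $\sH = \coh X$. For objects of $D(X)$ we write $\Ext^i(E,F) = \Hom(E, F[i])$. When $i = 1$ and both objects lie in a heart, this is the group of extensions in that heart.

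We need the following results of Abramovich and Polishchuk; see also \cite{Polishchuk}. The counterexample uses only the existence of $\sA_S$ and part (1).

\begin{theorem}[{\cite[Sections~2.5--2.7, Propositions~3.3.2 and~3.5.3]{AP}}]\label{thm-AP}
Let $X$ be smooth and projective, and let $\sA \subseteq D(X)$ be a noetherian heart. For each smooth quasi-projective variety $S$ there is a noetherian heart $\sA_S \subseteq D(X \times S)$, and the following hold.
\begin{enumerate}
\item Suppose that $S$ is projective with ample line bundle $L$, and let $p$ and $q$ be the projections of $X \times S$ to $X$ and $S$. Then $E \in \sA_S$ if and only if $Rp_*(E \otimes q^* L^m) \in \sA$ for all $m \gg 0$.
\item If $E \in \sA_S$, then $E_s \in D^{\leq 0}_{\sA}$ for every $s \in S$, and $E_s \in \sA$ for a dense set of $s \in S$.
\item If $E \in D(X \times S)$ and $E_{s_0} \in \sA$, then $E|_{X \times U} \in \sA_U$ for some open neighbourhood $U$ of $s_0$.
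\end{enumerate}
\end{theorem}

A \emph{torsion pair} in an abelian category $\sH$ is a pair $(\sT, \sF)$ of full subcategories, closed under isomorphism, with two properties. First, $\Hom(\sT, \sF) = 0$. Second, every object of $\sH$ has a subobject in $\sT$ with quotient in $\sF$.

\begin{lemma}[{\cite[Proposition~I.2.1]{HRS}}]\label{lem-HRS}
Let $(\sT, \sF)$ be a torsion pair in a heart $\sH \subseteq D(X)$. Then
\[ \{ E \in D(X) \mid H^{-1}_{\sH}(E) \in \sF, \ H^0_{\sH}(E) \in \sT, \ H^i_{\sH}(E) = 0 \text{ for } i \neq -1, 0 \} \]
is a heart.
\end{lemma}

We call this heart the \emph{tilt} of $\sH$ at $(\sT, \sF)$. We will check the noetherian property in its dual form: an object $E$ is noetherian if and only if in every chain of epimorphisms $E \to E_1 \to E_2 \to \cdots$ all but finitely many maps are isomorphisms.

\section{Setting up notation}\label{NOTATION}

A \emph{flopping curve} in a smooth projective threefold will mean a smooth rational curve with normal bundle $\sO_{\PP^1}(-1)^{\oplus 2}$.

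\begin{definition}\label{def-CT}
An infinite sequence $C_1, C_2, \ldots$ of pairwise disjoint curves in a smooth projective threefold is \emph{critically transverse} if every closed subset of dimension at most $1$ meets only finitely many $C_n$.
\end{definition}

The name is borrowed from Sierra \cite{Sierra}, who introduced critical transversality as the higher-dimensional version of critical density. Lemma~\ref{lem-depth} below connects Definition~\ref{def-CT} with her homological formulation.

We next describe the threefold on which we will find such a sequence. Choose points $p_1, \ldots, p_8 \in \PP^2$ whose sixteen affine coordinates are algebraically independent over $\QQ$. The cubics through these points form a pencil with nine distinct base points. No three of the $p_i$ lie on a line and no six lie on a conic, so every member of the pencil is reduced and irreducible. Blowing up the base points gives a rational elliptic surface $\pi: Y \to \PP^1$ whose fibres are the members of the pencil.

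We recall some standard facts about $Y$. The class of a fibre is $-K_Y$, so by adjunction every section of $\pi$ has normal bundle $\sO_{\PP^1}(-1)$. The nine exceptional curves are sections. Taking the one over $p_1$ as zero, the sections form an abelian group $M$. For each $b \in \PP^1$, evaluation at $b$ is a homomorphism
\begin{equation}\label{eq-spec}
M \to Y_b^{\mathrm{sm}} \cong \Pic^0(Y_b)
\end{equation}
to the smooth locus of the fibre, which is an elliptic curve, $\mathbb{G}_m$ or $\mathbb{G}_a$.

Let $\pi': Y' \to \PP^1$ be a second such surface, for example a copy of $Y$. After composing $\pi'$ with an automorphism of $\PP^1$, we may assume that no point of $\PP^1$ is a critical value of both $\pi$ and $\pi'$. Then
\[ X_0 := Y \times_{\PP^1} Y' \]
is a smooth projective threefold. It is one of Schoen's Calabi--Yau threefolds \cite{Schoen}. Sections $s \subseteq Y$ and $s' \subseteq Y'$ give a section $C(s,s') := s \times_{\PP^1} s'$ of $X_0 \to \PP^1$. Its normal bundle is the restriction of the relative tangent bundle, that is, $N_{s/Y} \oplus N_{s'/Y'}$. Thus $C(s,s')$ is a flopping curve.

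The construction of the heart works on any threefold with enough flopping curves. In Sections~\ref{PERVERSE}--\ref{PROOF} we use the following notation.

\begin{notation}\label{not-main}
Let $X$ be a smooth projective threefold with a very ample sheaf $\sO_X(1)$, and write $F(m) := F \otimes \sO_X(m)$. Let $C_1, C_2, \ldots$ be a critically transverse sequence of flopping curves in $X$. Let $\sI_n$ be the ideal sheaf of $C_n$, let $\delta_n$ be the degree of $\sO_X(1)$ on $C_n$, and put
\[ G_n := \sO_{C_n} \otimes \sO_X(-n). \]
Line bundles on $C_n$ of degree $j$ are always written $\sO_{\PP^1}(j)$. Since the conormal bundle of $C_n$ is $\sO_{\PP^1}(1)^{\oplus 2}$, we have
\begin{equation}\label{eq-conormal}
\sI_n^j / \sI_n^{j+1} \cong \sO_{\PP^1}(j)^{\oplus (j+1)}.
\end{equation}

A coherent sheaf $F$ is \emph{small} if its support is contained in a finite union of the $C_n$. In this case $F = \bigoplus_n F_n$ canonically, with $F_n$ supported on $C_n$. Let $r(F_n)$ be the length of $F_n$ at the generic point of $C_n$, and define
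\[ r(F) := \sum_n r(F_n), \qquad \lambda(F) := \sum_n 2\chi(F_n(n)) - r(F). \]
Both functions are additive on exact sequences of small sheaves. If all cohomology sheaves of $E \in D(X)$ are small, we call $E$ small and put $\lambda(E) := \sum_i (-1)^i \lambda(H^i(E))$. Note that $\lambda(G_n) = 1$.
\end{notation}

Sections~\ref{CT}--\ref{PROOF} are devoted to the existence of the curves and to the following theorem.

\begin{theorem}\label{thm-main}
Assume Notation~\ref{not-main}. There is a heart $\sA \subseteq D(X)$ with the following properties.
\begin{enumerate}
\item $\sA$ is noetherian.
\item For $x \in X$, we have $\sO_x \in \sA$ if and only if $x \notin \bigcup_n C_n$.
\item $\sA$ contains every globally generated coherent sheaf that has no nonzero subsheaf of dimension at most $1$.
\item Let $S$ be either $X$ or a smooth hyperplane section of $X$, and let $\Gamma \subseteq X \times S$ be the graph of the inclusion. Then $\sO_\Gamma \in \sA_S$, and the set of $s \in S$ with $(\sO_\Gamma)_s \notin \sA$ is dense in $S$.
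\end{enumerate}
\end{theorem}

\section{Critical transversality}\label{CT}

In this section we find a critically transverse sequence on $X_0$, and we record the two properties of such sequences that we need. The choice of the points $p_i$ enters through the following lemma.

\begin{lemma}\label{lem-avoid-Y}
For every finite set $\Sigma \subseteq Y$, infinitely many sections of $\pi$ are disjoint from $\Sigma$.
\end{lemma}
\begin{proof}
We claim first that the homomorphism \eqref{eq-spec} has infinite image for every $b$. Suppose not, and identify $Y_b$ with a plane cubic. Then $p_2, \ldots, p_8$ are torsion points of the group $Y_b^{\mathrm{sm}}$ with origin $p_1$. This group has only finitely many points of any given order. So the coordinates of the $p_i$ are algebraic over the field generated by the coordinates of $p_1$ and the nine ratios of the coefficients of the cubic. That field has transcendence degree at most $11$ over $\QQ$, whereas the coordinates of the $p_i$ generate a field of transcendence degree $16$. This proves the claim.

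In particular $M$ is infinite. By the claim, the set of sections through a given point of $Y$ is either empty or a coset of a subgroup of infinite index in $M$. A single element of $M$ is also such a coset. By B. H. Neumann's lemma \cite{Neumann}, a group is never a finite union of cosets of subgroups of infinite index. Hence infinitely many sections miss $\Sigma$.
\end{proof}

\begin{lemma}\label{lem-avoid-X}
Let $D \subseteq X_0$ be a closed subset of dimension at most $1$. Then some curve $C(s,s')$ is disjoint from $D$.
\end{lemma}
\begin{proof}
Let $f: X_0 \to Y$ and $f': X_0 \to Y'$ be the projections. Let $\Sigma \subseteq Y$ be the finite set of images of those components of $D$ that $f$ maps to points. By Lemma~\ref{lem-avoid-Y}, there is a section $s$ of $\pi$ that misses $\Sigma$ and is not contained in $f(D)$. Every other component of $D$ maps finitely onto a curve different from $s$, so $D \cap f^{-1}(s)$ is finite. Applying Lemma~\ref{lem-avoid-Y} to $Y'$, choose a section $s'$ that misses $f'(D \cap f^{-1}(s))$. Then $C(s,s') = f^{-1}(s) \cap f'^{-1}(s')$ is disjoint from $D$.
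\end{proof}

There are uncountably many curves to avoid, but they lie in countably many bounded families, and this suffices.

\begin{proposition}\label{prop-CT}
The threefold $X_0$ contains a critically transverse sequence of flopping curves.
\end{proposition}
\begin{proof}
Let $T_1, T_2, \ldots$ be the Hilbert schemes of $X_0$ whose Hilbert polynomials have degree at most $1$. Each $T_i$ is projective. Write $\sD_t \subseteq X_0$ for the subscheme corresponding to $t \in T_i$. For a curve $C \subseteq X_0$, the set
\[ T_i(C) := \{ t \in T_i \mid \sD_t \cap C \neq \emptyset \} \]
is closed, since it is the image of a closed subset of $C \times T_i$.

Suppose that $C_1, \ldots, C_{n-1}$ have been chosen. Consider the finitely many closed sets
\begin{equation}\label{eq-sets}
T_i \cap \bigcap_{j \in J} T_i(C_j), \qquad 1 \leq i \leq n, \quad J \subseteq \{1, \ldots, n-1\}.
\end{equation}
Pick one point $t$ in each irreducible component of each of these sets. Let $D$ be the union of the corresponding $\sD_t$ and of $C_1, \ldots, C_{n-1}$. By Lemma~\ref{lem-avoid-X}, there is a flopping curve $C_n$ disjoint from $D$. Thus $C_n$ is disjoint from the earlier curves, and $T_i(C_n)$ contains no irreducible component of any set \eqref{eq-sets} with index $i$.

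Now let $t \in T_i$, and suppose that $\sD_t$ meets $C_{n_1}, \ldots, C_{n_e}$, where $i \leq n_1 < \cdots < n_e$. Put $W_0 := T_i$ and $W_j := W_{j-1} \cap T_i(C_{n_j})$. All the $W_j$ contain $t$. The set $W_{j-1}$ is among the sets \eqref{eq-sets} for $n = n_j$, so $W_j$ contains no component of $W_{j-1}$. Hence $\dim W_j < \dim W_{j-1}$, and so $e \leq \dim T_i$. Therefore $\sD_t$ meets only finitely many $C_n$. Every nonempty closed subset of dimension at most $1$ is the support of some $\sD_t$, so the sequence is critically transverse.
\end{proof}

\begin{lemma}\label{lem-depth}
Assume Notation~\ref{not-main}.
\begin{enumerate}
\item A proper closed subset of $X$ contains only finitely many $C_n$. In particular, $\bigcup_n C_n$ is dense in $X$.
\item If $F$ is a coherent sheaf on $X$, then $\Ext^1(G_n, F) = 0$ for all but finitely many $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
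(1). Let $W$ be a proper closed subset. A general hyperplane section of $W$ has dimension at most $1$, and it meets every curve contained in $W$.

(2). Choose an exact sequence $0 \to F^1 \to F^0 \to F \to 0$ with $F^0$ locally free. The sheaf $F^1$ is torsion-free, so it is locally free outside a closed set $D$ of dimension at most $1$. Also, $F$ is locally free outside a proper closed set $W$. By critical transversality and part (1), for all but finitely many $n$ the curve $C = C_n$ is disjoint from $D$ and is not contained in $W$. Fix such an $n$.

The map $F^1|_C \to F^0|_C$ is a map of vector bundles on $C$. It is injective at the generic point of $C$, where $F$ is locally free, and so it is injective. The sheaves $F^0$ and $F^1$ are locally free near $C$, and $C$ is smooth of codimension $2$. Hence $\shExt^i(\sO_C, F^j) = 0$ for $i \neq 2$, and $\shExt^2(\sO_C, F^j) \cong F^j|_C \otimes \det N_{C/X}$. The long exact sequence gives $\shExt^0(\sO_C, F) = 0$ and
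\[ \shExt^1(\sO_C, F) \cong \ker\bigl( F^1|_C \to F^0|_C \bigr) \otimes \det N_{C/X} = 0. \]
Since $G_n$ is the twist of $\sO_C$ by a line bundle on $X$, the same two sheaves vanish with $G_n$ in place of $\sO_C$. The local-to-global spectral sequence now gives $\Ext^1(G_n, F) = 0$.
\end{proof}

\section{The first tilt is noetherian}\label{PERVERSE}

We assume Notation~\ref{not-main} from now until the end of Section~\ref{PROOF}. Define
\begin{align*}
\sF &:= \{ F \in \coh X \mid F \text{ is small, and } H^0(X, F_n(n)) = 0 \text{ for all } n \}, \\
\sT &:= \{ T \in \coh X \mid \Hom(T, F) = 0 \text{ for all } F \in \sF \}.
\end{align*}
The class $\sF$ is closed under subsheaves and extensions, and $\sT$ is closed under quotients. A sheaf in $\sF$ has no nonzero subsheaf of dimension $0$. So if $0 \neq F \in \sF$, then $r(F) > 0$. Also $\chi(F_n(n)) \leq 0$ for all $n$, because these sheaves have dimension at most $1$ and no sections. Therefore
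\begin{equation}\label{eq-neg}
\lambda(F) < 0 \quad \text{for } 0 \neq F \in \sF.
\end{equation}

For a single curve, the next lemma is part of the theory of perverse coherent sheaves \cite{Bridgeland-flops}. The twist by $\sO_X(n)$ along $C_n$ is what allows infinitely many curves to be treated together.

\begin{lemma}\label{lem-torsion}
\begin{enumerate}
\item $(\sT, \sF)$ is a torsion pair in $\coh X$.
\item $\sT$ contains each $G_n$ and every globally generated coherent sheaf.
\item If $T \in \sT$ is small and nonzero, then $\lambda(T) > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $E \in \coh X$, and choose a surjection $\sO_X(-m)^{\oplus e} \to E$. Let $F \in \sF$ be a quotient of $E$. Suppose that $F_n \neq 0$, and let $j \geq 0$ be maximal with $\sI_n^j F_n \neq 0$. By \eqref{eq-conormal}, the subsheaf $(\sI_n^j F_n)(n)$ of $F_n(n)$ is a quotient of a direct sum of copies of $\sO_{\PP^1}(j - (m-n)\delta_n)$. It is nonzero and has no sections, so $j < (m-n)\delta_n$.

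It follows that $F_n = 0$ for $n \geq m$. For $n < m$, it follows that $F_n$ is a quotient of $(\sO_X/\sI_n^{c})(-m)^{\oplus e}$, where $c = (m-n)\delta_n$. Thus $r(F)$ is bounded independently of $F$.

Choose a quotient $E \to F$ with $F \in \sF$ and $r(F)$ as large as possible, and let $T$ be the kernel. Suppose that there is a nonzero map from $T$ to a sheaf in $\sF$, with kernel $T'$. Then $0 \neq T/T' \in \sF$, so $E/T' \in \sF$ and $r(E/T') > r(F)$. This contradicts the choice of $F$. Hence $T \in \sT$.

(2). Let $T$ be either $G_l$ or a globally generated sheaf, and let $F \in \sF$. The image of a map $T \to F_n$ becomes globally generated after twisting by $\sO_X(n)$. (If $T = G_l$ and $l \neq n$, the image is zero for reasons of support.) Since $F_n(n)$ has no sections, the map is zero.

(3). We may assume that $T$ is supported on a single curve $C_n$. The sheaf $(T/\sI_n T)(n)$ on $C_n \cong \PP^1$ has no quotient $\sO_{\PP^1}(j)$ with $j < 0$, since such a quotient would give a quotient of $T$ in $\sF$. So it is globally generated. Each $(\sI_n^j T/\sI_n^{j+1} T)(n)$ is a quotient of $(\sI_n^j/\sI_n^{j+1}) \otimes (T/\sI_n T)(n)$, and is globally generated by \eqref{eq-conormal}. A globally generated sheaf on $\PP^1$ is a direct sum of a torsion sheaf and of line bundles of nonnegative degree. If it is nonzero, twice its Euler characteristic exceeds its rank. Summing over $j$ gives $\lambda(T) > 0$.
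\end{proof}

Let $\sB$ be the tilt of $\coh X$ at $(\sT, \sF)$. If $B \in \sB$, then $H^{-1}(B)$ is always small, so $B$ is small if and only if $H^0(B)$ is. By \eqref{eq-neg} and Lemma~\ref{lem-torsion}(3),
\begin{equation}\label{eq-pos}
\lambda(B) = \lambda(H^0(B)) - \lambda(H^{-1}(B)) > 0 \quad \text{for all small } 0 \neq B \in \sB.
\end{equation}
An exact sequence $0 \to K \to B \to Q \to 0$ in $\sB$ gives an exact sequence of sheaves
\begin{equation}\label{eq-LES}
0 \to H^{-1}(K) \to H^{-1}(B) \to H^{-1}(Q) \to H^0(K) \to H^0(B) \to H^0(Q) \to 0.
\end{equation}

\begin{proposition}\label{prop-B}
\begin{enumerate}
\item The heart $\sB$ is noetherian.
\item The $G_n$ are pairwise non-isomorphic simple objects of $\sB$, and $\Ext^1(G_n, G_l) = 0$ for all $n$ and $l$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1). Let $B_1 \to B_2 \to \cdots$ be a chain of epimorphisms in $\sB$, and let $K_i$ be the kernel of $B_i \to B_{i+1}$. By \eqref{eq-LES}, the maps $H^0(B_i) \to H^0(B_{i+1})$ are surjective. As $\coh X$ is noetherian, we may assume that they are all isomorphisms. Then \eqref{eq-LES} becomes
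\[ 0 \to H^{-1}(K_i) \to H^{-1}(B_i) \to H^{-1}(B_{i+1}) \to H^0(K_i) \to 0. \]
Thus $K_i$ is small, and
\[ \lambda(H^{-1}(B_{i+1})) - \lambda(H^{-1}(B_i)) = \lambda(K_i). \]
By \eqref{eq-pos}, the integers $\lambda(H^{-1}(B_i))$ do not decrease, and they increase whenever $K_i \neq 0$. By \eqref{eq-neg} they are all at most $0$. So $K_i = 0$ for $i \gg 0$.

(2). We have $G_n \in \sT \subseteq \sB$. If $0 \to K \to G_n \to Q \to 0$ is exact in $\sB$, then \eqref{eq-LES} shows that $K$ and $Q$ are small and that $\lambda(K) + \lambda(Q) = \lambda(G_n) = 1$. By \eqref{eq-pos}, one of $K$ and $Q$ is zero. So $G_n$ is simple.

If $n \neq l$, then $G_n$ and $G_l$ have disjoint supports, so all Ext groups between them vanish. Finally, $\Ext^1(G_n, G_n)$ is zero because $H^1(C_n, \sO_{C_n}) = 0$ and $H^0(C_n, N_{C_n/X}) = 0$.
\end{proof}

\section{Cohomology spaces}\label{COHOM}

Let $\sG \subseteq \sB$ consist of the finite direct sums of the objects $G_n$, and let
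\[ \sG^\perp := \{ B \in \sB \mid \Hom(G_n, B) = 0 \text{ for all } n \}. \]
By Proposition~\ref{prop-B}(2), $\sG$ is closed under subobjects, quotients and extensions in $\sB$. Since $\sB$ is noetherian, each of its objects has a maximal subobject in $\sG$, and the quotient lies in $\sG^\perp$. So $(\sG, \sG^\perp)$ is a torsion pair in $\sB$. We define $\sA$ to be the tilt of $\sB$ at this pair, shifted by $[-1]$. That is,
\[ \sA := \{ E \in D(X) \mid H^0_{\sB}(E) \in \sG^\perp, \ H^1_{\sB}(E) \in \sG, \ H^i_{\sB}(E) = 0 \text{ for } i \neq 0, 1 \}. \]
This is a heart by Lemma~\ref{lem-HRS}, and
\begin{equation}\label{eq-AcapB}
\sA \cap \sB = \sG^\perp.
\end{equation}

\begin{definition}
The \emph{cohomology space} of an object $B \in \sB$ is
\[ \CM(B) := \bigoplus_{n \geq 1} \Ext^1(G_n, B). \]
\end{definition}

The following reduction is the analogue of the reduction to cohomology modules in \cite{RS}. It is also close in spirit to the Tor criterion for an idealizer ring to be noetherian \cite[Proposition~2.2]{R-idealizer}.

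\begin{proposition}\label{prop-reduce}
If $\CM(B)$ is finite-dimensional for every $B \in \sB$, then $\sA$ is noetherian.
\end{proposition}
\begin{proof}
Every $E \in \sA$ fits into an exact sequence $0 \to H^0_{\sB}(E) \to E \to H^1_{\sB}(E)[-1] \to 0$ in $\sA$. It is therefore enough to show that each $G_n[-1]$ and each $B \in \sG^\perp$ is a noetherian object of $\sA$. An exact sequence $0 \to K \to E \to Q \to 0$ in $\sA$ gives an exact sequence
\begin{equation}\label{eq-LES2}
0 \to H^0_{\sB}(K) \to H^0_{\sB}(E) \to H^0_{\sB}(Q) \to H^1_{\sB}(K) \to H^1_{\sB}(E) \to H^1_{\sB}(Q) \to 0
\end{equation}
in $\sB$.

First take $E = G_n[-1]$. Then $H^0_{\sB}(K) = 0$. The object $H^0_{\sB}(Q)$ lies in $\sG^\perp$ and embeds in $H^1_{\sB}(K) \in \sG$, so it is also zero. Thus $K[1]$ is a subobject of $G_n$ in $\sB$. It follows that $G_n[-1]$ is simple in $\sA$.

Next take $E = B \in \sG^\perp$. In this case \eqref{eq-LES2} shows that every quotient $Q$ of $B$ in $\sA$ lies in $\sG^\perp$, and that the cokernel of $B \to Q$ in $\sB$ lies in $\sG$. Let $B \to Q_1 \to Q_2 \to \cdots$ be a chain of epimorphisms in $\sA$. For the rest of the proof, kernels, images and quotients are taken in $\sB$.

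The kernels of the maps $B \to Q_i$ form an ascending chain. Since $\sB$ is noetherian, we may assume that they are all equal. Then the images of $B$ in the $Q_i$ are identified with a single object $B' \in \sB$, and we have compatible exact sequences
\[ 0 \to B' \to Q_i \to N_i \to 0, \qquad N_i \in \sG. \]
The kernel of $Q_i \to Q_{i+1}$ meets $B'$ trivially, so it embeds in $N_i$ and lies in $\sG$. It is zero because $Q_i \in \sG^\perp$. Hence the maps $N_i \to N_{i+1}$ are injective.

Since $\Hom(G_n, Q_i) = 0$, the connecting map $\Hom(G_n, N_i) \to \Ext^1(G_n, B')$ is injective for each $n$. The length of $N_i$ is $\sum_n \dim \Hom(G_n, N_i)$, and so is at most $\dim \CM(B')$. This bound is finite and independent of $i$. Therefore $N_i \to N_{i+1}$, and with it $Q_i \to Q_{i+1}$, is an isomorphism for $i \gg 0$.
\end{proof}

\begin{corollary}\label{cor-noeth}
The heart $\sA$ is noetherian.
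\end{corollary}
\begin{proof}
Let $B \in \sB$. For each $n$ there is an exact sequence
\[ \Ext^2(G_n, H^{-1}(B)) \to \Ext^1(G_n, B) \to \Ext^1(G_n, H^0(B)). \]
The left term vanishes for all but finitely many $n$, because $H^{-1}(B)$ is small. The right term vanishes for all but finitely many $n$ by Lemma~\ref{lem-depth}(2). Each $\Ext^1(G_n, B)$ is finite-dimensional since $X$ is projective. So $\CM(B)$ is finite-dimensional, and Proposition~\ref{prop-reduce} applies.
\end{proof}

\begin{remark}
The hearts $\sB$ and $\sA$ can be defined for any sequence of disjoint flopping curves, but $\sA$ is noetherian only when the sequence is critically transverse. Indeed, suppose that an integral curve $D$ meets infinitely many $C_n$. Then $D$ is none of the $C_n$, and $\sO_D \in \sG^\perp$. For each $C_n$ that meets $D$, the sheaf $\shExt^1(G_n, \sO_D)$ is nonzero of finite length and $\shExt^0(G_n, \sO_D) = 0$, so $\Ext^1(G_n, \sO_D) \neq 0$. Choose a nonzero class for each such $n$. Extending $\sO_D$ by the first $i$ of these classes gives an object $Q_i \in \sG^\perp$. Each map $Q_i \to Q_{i+1}$ is an epimorphism in $\sA$ whose kernel is some $G_n[-1]$.
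\end{remark}

\section{Finishing the proof of Theorem~\ref{thm-main}}\label{PROOF}

It remains to decide which sheaves lie in $\sA$. By \eqref{eq-AcapB}, a sheaf $T \in \sT$ lies in $\sA$ if and only if $\Hom(G_n, T) = 0$ for all $n$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Part (1) is Corollary~\ref{cor-noeth}.

(2). The sheaf $\sO_x$ is globally generated, so it lies in $\sT$ by Lemma~\ref{lem-torsion}(2). We have $\Hom(G_n, \sO_x) \neq 0$ if and only if $x \in C_n$.

(3). Such a sheaf lies in $\sT$ by Lemma~\ref{lem-torsion}(2). It receives no nonzero map from any $G_n$, since the image would have dimension at most $1$.

(4). Apply Theorem~\ref{thm-AP}(1) with $L = \sO_X(1)|_S$. We have $Rp_*(\sO_\Gamma \otimes q^* L^m) \cong \sO_S(m)$, viewed as a sheaf on $X$. For $m \geq 0$ this lies in $\sA$ by part (3). Thus $\sO_\Gamma \in \sA_S$.

The sheaf $\sO_\Gamma$ is flat over $S$ in the ordinary sense, and $(\sO_\Gamma)_s = \sO_s$. By part (2), the set of $s$ with $(\sO_\Gamma)_s \notin \sA$ is $S \cap \bigcup_n C_n$. If $S = X$, this set is dense by Lemma~\ref{lem-depth}(1). If $S$ is a hyperplane section, then every $C_n$ meets $S$, while a proper closed subset of $S$ meets only finitely many $C_n$. So the set is dense in this case too.
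\end{proof}

\begin{proof}[Proofs of Theorems~\ref{ithm-main} and~\ref{ithm-curves}]
Theorem~\ref{ithm-curves}, and the case $d = 3$ of Theorem~\ref{ithm-main}, follow from Proposition~\ref{prop-CT} and Theorem~\ref{thm-main}.

Let $d > 3$, and let $\sA \subseteq D(X_0)$ be the heart just constructed. Put $X := X_0 \times \PP^{d-3}$. By Theorem~\ref{thm-AP}, $\sA' := \sA_{\PP^{d-3}}$ is a noetherian heart in $D(X)$. Part (1) of that theorem shows that $\sO_{(x,y)} \in \sA'$ if and only if $\sO_x \in \sA$. So the points of $X$ whose structure sheaves are not in $\sA'$ are dense.

Let $L := \sO_{X_0}(1) \boxtimes \sO_{\PP^{d-3}}(1)$. For $m, j \geq 0$, the derived pushforward of $L^m \otimes \sO_{\PP^{d-3}}(j)$ to $X_0$ is a direct sum of copies of $\sO_{X_0}(m)$, which lies in $\sA$. Hence $L^m \in \sA'$ for all $m \geq 0$. One more application of Theorem~\ref{thm-AP}(1), now to $\sA'$ with $S = X$, shows that the structure sheaf of the diagonal lies in $\sA'_X$.
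\end{proof}

\section{Stability conditions}\label{STAB}

In this section $X$ is any smooth projective variety, and we prove Theorem~\ref{ithm-stab}. We use the language of \cite{Bridgeland-stab}. For a stability condition $\sigma = (Z, \sP)$ and a nonzero object $F$, let $\phi^+(F)$ and $\phi^-(F)$ be the largest and smallest phases of the Harder--Narasimhan factors of $F$. For an interval $I \subseteq \RR$, the category $\sP(I)$ consists of $0$ and of the objects all of whose factors have phase in $I$.

We say that $\sigma$ is \emph{numerical with the support property} if the following two conditions hold. First, $Z$ factors through a homomorphism $v: K(X) \to \Lambda$ to a lattice of finite rank, and $v$ vanishes on numerically trivial classes. Second, there are a norm on $\Lambda \otimes \RR$ and a constant $c$ such that $\| v(F) \| \leq c\, |Z(F)|$ for all semistable $F$. Fix such a $\sigma$.

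We use Bridgeland's deformation theorem in the following form \cite[Theorem~7.1]{Bridgeland-stab}, \cite[Appendix~A]{BMS}. Given $\epsilon > 0$, every $Z' \in \Hom(\Lambda, \CC)$ close enough to $Z$ is the central charge of a stability condition $\sigma'$ such that $|\phi^{\pm}_{\sigma'}(F) - \phi^{\pm}_{\sigma}(F)| < \epsilon$ for all nonzero $F$.

\begin{lemma}\label{lem-approx}
Let $\theta \in \RR$ and $0 < \epsilon < 1/2$. There is a noetherian heart $\sH$ that contains $\sP([\theta + \epsilon, \theta + 1 - \epsilon])$ and such that $\phi^-(F) > \theta - \epsilon$ for every nonzero $F \in D^{\leq 0}_{\sH}$.
\end{lemma}
\begin{proof}
Multiplying $Z$ by $e^{-i\pi\theta}$ and relabelling the phases, we may assume that $\theta = 0$. Choose $\sigma' = (Z', \sP')$ as in the deformation theorem, with $Z'(\Lambda) \subseteq \QQ + i\QQ$, and let $\sH := \sP'((0,1])$. The two assertions about phases follow from the choice of $\sigma'$.

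That $\sH$ is noetherian is \cite[Proposition~5.0.1]{AP}; we recall the argument. The real and imaginary parts of $Z'$ take values in a discrete subgroup of $\RR$. Let $K_1 \subseteq K_2 \subseteq \cdots \subseteq F$ be a chain in $\sH$. The numbers $\operatorname{Im} Z'(K_i)$ do not decrease and are bounded, so we may assume that they are constant. Then each $K_i/K_1$ lies in $\sP'(1)$, and so is contained in the Harder--Narasimhan factor $F'$ of $F/K_1$ of phase $1$ (which may be zero). The function $-Z'$ is additive, and it is positive on the nonzero objects of $\sP'(1)$. It is at most $-Z'(F')$ on subobjects of $F'$ in $\sP'(1)$. Hence the chain stabilizes.
\end{proof}

Theorem~\ref{thm-AP} bounds the phases in a family from below. To bound them from above we dualize. Let $F^\vee := R\sH\mathit{om}(F, \sO_X)$, and define
\[ \sP^\vee(\phi) := \{ F^\vee \mid F \in \sP(-\phi) \}, \qquad Z^\vee(F) := \overline{Z(F^\vee)}, \qquad v^\vee(F) := v(F^\vee). \]
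Duality is an anti-equivalence of $D(X)$ that preserves numerical equivalence. So $\sigma^\vee := (Z^\vee, \sP^\vee)$ is again a numerical stability condition with the support property, and
\begin{equation}\label{eq-dual}
\phi^{\pm}_{\sigma^\vee}(F^\vee) = -\phi^{\mp}_{\sigma}(F).
\end{equation}

\begin{proposition}\label{prop-open}
Let $S$ be a smooth quasi-projective variety, let $E \in D(X \times S)$, and let $a \leq b < a + 1$. Then $\{ s \in S \mid E_s \in \sP([a,b]) \}$ is open.
\end{proposition}
\begin{proof}
Suppose that $E_{s_0} \in \sP([a,b])$, and let $\epsilon > 0$ satisfy $4\epsilon < 1 - (b-a)$. Apply Lemma~\ref{lem-approx} with $\theta = a - \epsilon$. The resulting noetherian heart $\sH$ contains $E_{s_0}$. By parts (3) and (2) of Theorem~\ref{thm-AP}, we have $E_s \in D^{\leq 0}_{\sH}$ for all $s$ in a neighbourhood of $s_0$. For these $s$, all phases of $E_s$ are greater than $a - 2\epsilon$.

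The derived dual $E^\vee$ on $X \times S$ satisfies $(E^\vee)_s \cong (E_s)^\vee$, because $E$ is perfect. Also $(E^\vee)_{s_0} \in \sP^\vee([-b,-a])$. So the same argument applies to $\sigma^\vee$ and $E^\vee$. By \eqref{eq-dual}, it shows that all phases of $E_s$ are less than $b + 2\epsilon$ for $s$ near $s_0$. We obtain an open neighbourhood $U_\epsilon$ of $s_0$ with
\[ E_s \in \sP((a - 2\epsilon, b + 2\epsilon)) \quad \text{for all } s \in U_\epsilon. \]

Fix one such $\epsilon$. The interval $(a - 2\epsilon, b + 2\epsilon)$ has length less than $1$, and $Z(E_s) = Z(E_{s_0})$ for all $s$, since $\sigma$ is numerical and $S$ is connected. Thus for $s \in U_\epsilon$, the central charges of the Harder--Narasimhan factors of $E_s$ lie in a fixed closed strictly convex cone and have a fixed sum. They are therefore bounded independently of $s$. By the support property, the classes of these factors lie in a finite subset of $\Lambda$. So their phases lie in a finite set $\Phi$.

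Choose $0 < \epsilon' < \epsilon$ with $\Phi \cap (a - 2\epsilon', b + 2\epsilon') \subseteq [a,b]$. Then $E_s \in \sP([a,b])$ for all $s \in U_\epsilon \cap U_{\epsilon'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-stab}]
Suppose first that $S$ is a smooth quasi-projective variety. For $\sP(\phi)$, take $a = b = \phi$ in Proposition~\ref{prop-open}. The category $\sP((0,1])$ is the union of the categories $\sP([a,1])$ for $0 < a \leq 1$, so the corresponding locus is a union of open sets.

In general we may assume that $S$ is reduced and affine. Choose a surjective projective morphism $f: \widetilde{S} \to S$ from a finite disjoint union of smooth varieties. The complement of either locus in $S$ is the image under $f$ of the complement of the corresponding locus in $\widetilde{S}$, and so it is closed.

Objects of a heart have no negative self-extensions, so they are points of Lieblich's stack \cite{Lieblich}. The statement about substacks thus follows from the openness just proved. Finally, suppose that $\sP((0,1])$ is noetherian. For an object of the associated constant family, the fibres that lie in the heart form an open set, and this set is dense by Theorem~\ref{thm-AP}(2). So generic flatness holds.
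\end{proof}

Several questions are left open by these results. Our construction needs the curves $C_n$ to have codimension $2$, since this is what makes $\Ext^1(G_n, F)$ vanish in Lemma~\ref{lem-depth}. We do not know whether generic flatness can fail for a noetherian heart on a surface. The construction also needs infinitely many rigid curves. Does every noetherian heart in $D(\PP^n)$ satisfy generic flatness?

Theorem~\ref{ithm-stab} shows that the semistable objects of a given class and phase form an algebraic stack, locally of finite type. It says nothing about whether this stack is quasi-compact. That boundedness question is the remaining obstacle to the existence of proper moduli spaces for an arbitrary stability condition, and we have not addressed it.

\end{document}
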